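\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Sharp self-similar asymptotics]{Sharp self-similar asymptotics for
Hardy--H\'enon parabolic equations with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study real- and complex-valued solutions of
$\partial_tu-\Delta u=a|x|^\gamma|u|^{\alpha-1}u$ in $\R^d$, where $a=\pm1$,
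$\gamma>-\min(2,d)$ and $\alpha$ exceeds the Fujita exponent. Chikami, Ikeda,
Taniguchi and Tayachi proved that small data with a homogeneous tail yield
asymptotically self-similar solutions, with an unspecified power rate. We remove
the smallness assumption when $a=-1$ and replace it by the threshold of global
existence when $a=1$. For data with pointwise tails we find the optimal rate and
the second profile, for every decay exponent. For complex data, the ``modified
linear'' behavior holds exactly up to a principal eigenvalue, which differs from
$d$; beyond it the imaginary part decays with an anomalous exponent. The
threshold condition cannot be dropped: at the extremal amplitude the relative
error can be of exact order $1/\log t$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and setting of the problem}
This paper concerns the large time behavior of complex-valued solutions of
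\begin{equation}\label{eq}
\partial_tu-\Delta u=a|x|^\gamma|u|^{\alpha-1}u
\quad\text{in }(0,\infty)\times\R^d,\qquad u(0)=\varphi,
\end{equation}
where $a=\pm1$. Throughout,
\begin{equation}\label{par}
d\ge1,\qquad \gamma>-\min(2,d),\qquad \alpha>1+\frac{2+\gamma}d,\qquad
\beta:=\frac{2+\gamma}{\alpha-1}\in(0,d).
\end{equation}
The equation is invariant under
$u_\lambda(t,x)=\lambda^\beta u(\lambda^2t,\lambda x)$. A self-similar solution
has the form $u_S=t^{-\beta/2}U(x/\sqrt t)$, with profile $U$ and datum
\[
\Phi(x)=\omega(x)|x|^{-\beta}.
\]
The letters $\omega,\eta$ always denote bounded functions that are homogeneous
of degree $0$.

Small data that resemble $\Phi$ at infinity produce solutions that approach
$u_S$. This was shown in \cite{CW,STW} for $\gamma=0$, in \cite{BTW} for
$\gamma<0$, and in the whole range \eqref{par} by Chikami, Ikeda, Taniguchi and
Tayachi \cite[Theorem 1.9]{CITT}. The last paper also treats tails
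$|x|^{-\sigma}$ with $\beta<\sigma<d$, which lead to linear behavior. Following
the work \cite{COT} on the quadratic equation, it further shows that a faster
decaying imaginary part obeys a linear equation with a self-similar potential
\cite[Theorem 1.11]{CITT}. These results, and the recent extension \cite{CMT} to
degenerate diffusion, need small data and $\sigma<d$. They give a gain
$t^{-\delta}$ for some small $\delta>0$.

Large data have been studied mainly for real solutions and $\gamma=0$. For $a=-1$,
convergence to self-similar solutions goes back to Kamin and Peletier \cite{KP};
see \cite{CDEW} for sign-changing data and \cite{BK} for stability in weighted
uniform norms. For $a=1$, positive self-similar solutions and their attraction
properties are studied in \cite{SW,N06,N20}. In that setting Fila, Winkler and
Yanagida \cite{FWY} found exact rates that depend on the spatial decay of the
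data. Quittner and Souplet \cite{QS} proved boundedness results for solutions
below the threshold of global existence.

Our aim is to determine how large the data may be, what the true rate is, and for
which decay exponents the conclusions of \cite{CITT} hold. We assume no symmetry
and allow complex data.

We identify $\mathbb C$ with $\R^2$ and put $F(u)=|u|^{\alpha-1}u$,
\[
\D f(t)=\int_0^te^{(t-\tau)\Delta}f(\tau)\,d\tau,\qquad \N u=\D(|x|^\gamma F(u)).
\]
By a solution of \eqref{eq} we mean a global solution of
$u=e^{t\Delta}\varphi+a\N u$. Fix $(k,p)$ such that, with $s:=k+d/p$,
\begin{equation}\label{kp}
\alpha<p\le\infty,\qquad k\ge\frac\gamma{\alpha-1},\qquad s\ge0,\qquad
\beta<b_*:=\alpha s-\gamma<d,\qquad s<\beta .
\end{equation}
Such pairs exist, and they include all pairs used in \cite[Theorem 1.9]{CITT}.
For $b\in\R$ let $\K_b$ be the space with norm
\[
\|u\|_{\K_b}=\operatorname*{ess\,sup}_{t>0}\,t^{(b-s)/2}\|u(t)\|_{L^{p,\infty}_k},
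\qquad \|f\|_{L^{p,\infty}_k}=\||x|^kf\|_{L^{p,\infty}} .
\]
The space $\K_\beta$ is scale invariant, and membership in $\K_{\beta+2\delta}$
expresses a gain $t^{-\delta}$. We also set
\[
\Gamma(t,x)=(t+|x|^2)^{-\beta/2},\qquad Q(t,x)=|x|^\gamma\Gamma(t,x)^{\alpha-1}.
\]

\begin{defi}[Admissible data]
A measurable function $H\ge0$ on $(0,\infty)\times\R^d$ is \emph{solvable} if some
a.e.\ finite $v\ge0$ satisfies $v\ge H+\N v$. It is \emph{subthreshold} if
$\kappa H$ is solvable for some $\kappa>1$. A datum $\varphi\in\mathcal S'(\R^d)$
is \emph{admissible} if $e^{t\Delta}\varphi\in\K_\beta$ and, in the case $a=1$
only, $|e^{t\Delta}\varphi|$ is subthreshold.
\end{defi}

\subsection{Global existence and asymptotic self-similarity}

\begin{thm}[Large asymptotically self-similar solutions]\label{T1}
Let $\varphi$ be admissible and $h=e^{t\Delta}\varphi$. Then \eqref{eq} has a
solution $u\in\K_\beta$ with $|u-h|\le C\N|h|$. It is unique in $\K_\beta$ if
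$a=-1$, and it is the limit of the Picard iterates if $a=1$. We call it the
\emph{principal} solution.
\begin{itemize}
\item[(i)] \emph{(Nonlinear behavior)} Suppose that
$e^{t\Delta}(\varphi-\Phi)\in\K_b$ for some $b>\beta$. Then $\Phi$ is admissible,
its principal solution $u_S$ is self-similar, $|u_S|\le C\Gamma$, and
$u-u_S\in\K_{b'}$ for some $b'>\beta$.
\item[(ii)] \emph{(Linear behavior)} Suppose that $\beta<\sigma<b_*$,
$h\in\K_\sigma$, and $e^{t\Delta}(\varphi-\omega|x|^{-\sigma})\in\K_b$ for some
$b>\sigma$. Then $u-e^{t\Delta}(\omega|x|^{-\sigma})\in\K_{b'}$ for some
$b'>\sigma$.
\end{itemize}
\end{thm}

\begin{rem}
(a) If $\|h\|_{\K_\beta}$ is small, then $v=2|h|+\N v$ can be solved by
contraction, so $\varphi$ is admissible. Thus Theorem \ref{T1} is
\cite[Theorem 1.9]{CITT}, for the pair $(k,p)$, without the smallness of
$\varphi$ and $\omega$. We do not repeat the smoothing argument by which
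\cite{CITT} passes to other pairs.

(b) For $a=-1$ there is no size condition. For $a=1$ and $\varphi\ge0$ with
$h\in\K_\beta$, let $\kappa^*$ be the supremum of the $\kappa$ for which
$\kappa\varphi$ has a nonnegative solution. Then $\kappa\varphi$ is admissible for
all $0\le\kappa<\kappa^*$, and there is no nonnegative solution for
$\kappa>\kappa^*$. Theorem \ref{T5} shows that the power rate can fail at
$\kappa^*$.

(c) A complex function $\varphi$ is admissible whenever $|\varphi|$ is.
\end{rem}

\subsection{Asymptotic behaviors: optimal rates}
Let $X_b$ be the space with norm $\|\jp y^bf\|_\infty$, where
$\jp y=(1+|y|^2)^{1/2}$, and write $\hat w(t,y)=w(t,\sqrt t\,y)$. We say that $f$
\emph{has tail} $\eta|x|^{-\sigma}$ if $|f|\le C|x|^{-\beta}$ and, for some
$\ep\in(0,1]$,
\[
f(x)=\eta(x)|x|^{-\sigma}+O(|x|^{-\sigma-\ep})\qquad(|x|\to\infty).
\]
The case $\eta\equiv0$ is allowed.

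Let $V$ be a real function (the \emph{scalar case}) or a real symmetric
$2\times2$ matrix function, with $|V|\le CQ(1,\cdot)$. The operator
\[
\mathcal L_V=-2\Delta-y\cdot\nabla-2V\qquad\text{in }\HH=L^2(\rho\,dy),\quad
\rho=e^{|y|^2/4},
\]
is self-adjoint and bounded below, with discrete spectrum $\Sigma(V)$. Let
$\mu_1(V)=\min\Sigma(V)$ and $E_\mu=\ker(\mathcal L_V-\mu)$. In the scalar case
$E_{\mu_1}$ is spanned by a function $\psi_1>0$ with $\|\psi_1\|_\HH=1$. We have
$\Sigma(0)=\{d,d+1,\dots\}$. If $\psi\in E_\mu$, then $t^{-\mu/2}\psi(x/\sqrt t)$
solves
\begin{equation}\label{lin}
\partial_tz-\Delta z=W_Vz,\qquad W_V(t,x):=t^{-1}V(x/\sqrt t).
\end{equation}
Given $(V,\sigma,\eta)$, consider the following two behaviors of a function $w$ as
$t\to\infty$. The errors are measured in $X_\sigma$, and $\delta>0$.
\begin{itemize}
\item[(A)] There are $\mu\in\Sigma(V)$ with $\mu<\sigma$ and
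$\psi\in E_\mu\setminus\{0\}$ such that
\[t^{\mu/2}\hat w(t)=\psi+O(t^{-\delta}).\]
\item[(B)] There are $\psi\in E_\sigma$ and $Z\in X_\sigma$ such that
\[t^{\sigma/2}\hat w(t)=\psi\log t+Z+O(t^{-\delta}).\]
Moreover, $z=t^{-\sigma/2}(\psi\log t+Z)(x/\sqrt t)$ solves \eqref{lin} and tends
to $\eta|x|^{-\sigma}$ in $L^1_{\rm loc}(\R^d\setminus\{0\})$ as $t\to0$.
\end{itemize}
In (B), $\psi=0$ unless $\sigma\in\Sigma(V)$, and $Z\ne0$ if $\eta\not\equiv0$.

The linearization of \eqref{eq} at $u_S$ is \eqref{lin} with
$V_U=a|y|^\gamma F'(U)$. The next theorem requires neither smallness nor
stability of $U$.

\begin{thm}[Classification of the second term]\label{T2}
Let $u$ and $u_S$ be solutions with data $\varphi$ and $\Phi$, where $u_S$ is
self-similar and $|u|+|u_S|\le C\Gamma$. Assume that $\varphi-\Phi$ has tail
$\eta|x|^{-\sigma}$ with $\sigma>\beta$, and that $w=u-u_S$ satisfies
$t^{\beta/2}\|w(t)\|_\infty\to0$. Then, for $(V_U,\sigma,\eta)$, exactly one of
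the following holds: {\rm(A)} with $\mu>\beta$; {\rm(B)}; or
\begin{itemize}
\item[(C)] $\beta\in\Sigma(V_U)$, and
$t^{\beta/2+\delta}\|w(t)\|_\infty\to\infty$ for every $\delta>0$.
\end{itemize}
\end{thm}

\begin{thm}[Optimal rate]\label{T3}
Let $\varphi$ be admissible, and let $\varphi-\Phi$ have tail $\eta|x|^{-\sigma}$
with $\sigma>\beta$. Then Theorem \ref{T2} applies to the principal solutions
$u,u_S$, and $\mu_1:=\mu_1(V_U)>\beta$. Hence {\rm(A)} or {\rm(B)} holds, and for
large $t$
\begin{equation}\label{rate}
\|u(t)-u_S(t)\|_\infty\le C
\begin{cases}
t^{-\sigma/2},&\sigma<\mu_1,\\
t^{-\mu_1/2}\log t,&\sigma=\mu_1,\\
t^{-\mu_1/2},&\sigma>\mu_1.
\end{cases}
\end{equation}
The first bound is two-sided whenever $\eta\not\equiv0$.

If $\varphi$ and $\Phi$ are real, then \eqref{rate} holds with $\mu_1$ replaced by
$\mu_1(a\alpha|y|^\gamma|U|^{\alpha-1})$. If in addition
$\varphi-\Phi\not\equiv0$ does not change sign, then the third bound is two-sided,
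and so are the first two when $\eta\not\equiv0$.
\end{thm}

There is no upper restriction on $\sigma$. For $\omega\equiv0$ we have $U=0$ and
$\mu_1=d$, so the linear regime is covered for all $\sigma>\beta$.

\subsection{Asymptotic behaviors: complex-valued case}

\begin{thm}[Sharp range of the modified linear behavior]\label{T4}
Let $\varphi=\varphi_1+i\varphi_2$ be admissible, with principal solution
$u=u_1+iu_2$. Suppose that $\varphi_1$ has tail $\Phi=\omega|x|^{-\beta}$, where
$\omega\not\equiv0$, and that $\varphi_2$ has tail $\eta|x|^{-\sigma}$, where
$\sigma>\beta$. Let $u_S$ be the principal solution with datum $\Phi$, and put
\[
V=a|y|^\gamma|U|^{\alpha-1},\qquad \nu=\mu_1(V).
\]
Then $\beta<\nu<d$ if $a=1$, and $\nu>d$ if $a=-1$. We have
$\|u_1(t)-u_S(t)\|_\infty=O(t^{-\beta/2-\delta})$ for some $\delta>0$, and $u_2$
satisfies {\rm(A)} or {\rm(B)} for $(V,\sigma,\eta)$. In particular, in
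$X_\sigma$:
\begin{itemize}
\item[(i)] \emph{(Modified linear behavior)} If $\sigma<\nu$, then
$t^{\sigma/2}\hat u_2(t)=Z+O(t^{-\delta})$, where $Z$ depends only on
$(V,\sigma,\eta)$.
\item[(ii)] \emph{(Resonance)} If $\sigma=\nu$, then
$t^{\nu/2}\hat u_2(t)=c\psi_1\log t+O(1)$, and $c>0$ if $0\le\eta\not\equiv0$.
\item[(iii)] \emph{(Anomalous decay)} If $\sigma>\nu$, then
$t^{\nu/2}\hat u_2(t)=c\psi_1+O(t^{-\delta})$, and $c>0$ if
$0\le\varphi_2\not\equiv0$.
\end{itemize}
\end{thm}

\begin{rem}
(a) In (i), the pair $(u_S,t^{-\sigma/2}Z(x/\sqrt t))$ solves the limiting system
of \cite[Theorem 1.11]{CITT}. The symmetry $u\mapsto i\bar u$ exchanges the roles
of the two components.

(b) The natural limit for $\sigma$ is therefore $\nu$ rather than $d$. For $a=-1$
the modified linear behavior persists beyond $d$. For $a=1$ it fails in
$[\nu,d)$, however small $\omega\not\equiv0$ is. So the smallness in
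\cite[Theorem 1.11]{CITT} has to depend on the decay exponent.
\end{rem}

\subsection{Asymptotic behaviors: the threshold}
One might hope that a power rate holds for every solution that obeys the
self-similar bound. This is false.

\begin{thm}[Logarithmic convergence]\label{T5}
Let $a=1$ and $\omega\ge0$, and suppose that $\Phi$ is not admissible. Let
$0\le\varphi\le\Phi$, $\varphi\not\equiv\Phi$, and
$\Phi-\varphi=O(|x|^{-\sigma})$ at infinity for some $\sigma>\beta$. Assume that
the minimal nonnegative solution $u$ with datum $\varphi$ satisfies
$u\le C\Gamma$.

Then the minimal solution $u_S$ with datum $\Phi$ is self-similar,
$u_S\le C\Gamma$, and $t^{\beta/2}\|u(t)-u_S(t)\|_\infty\to0$. The potential
$V=\alpha|y|^\gamma U^{\alpha-1}$ has $\mu_1(V)=\beta$, and {\rm(C)} holds. If
also $\operatorname{ess\,inf}\omega>0$, then in $X_\sigma$
\[
t^{\beta/2}\hat u(t)-U=-\frac{\psi_1+o(1)}{K\log t},\qquad
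K=\frac{\alpha(\alpha-1)}2\int_{\R^d}|y|^\gamma U^{\alpha-2}\psi_1^3\rho\,dy
\in(0,\infty).
\]
\end{thm}

\begin{rem}
(a) Let $a=1$ and $\varphi=\min(\Phi,1)$ with $\omega\ge0$. By Theorems \ref{T3}
and \ref{T5}, the minimal solution is $O(\Gamma)$ and becomes self-similar at a
power rate \emph{if and only if} $\Phi$ is admissible.

(b) The situation of Theorem \ref{T5} occurs. For $\gamma=0$, $d\ge3$ and
$\alpha<(d+2)/(d-2)$, there is a largest $\ell>0$ for which a bounded positive
radial profile with $|y|^\beta U(y)\to\ell$ exists; see \cite{N06,N20}. For
$\omega\equiv\ell$ this profile gives $u\le C\Gamma$. The datum $\Phi$ is not
admissible, since Theorem \ref{T1} would otherwise produce a profile with a larger
$\ell$.

(c) For $a=1$ we do not decide whether every sign-changing or complex solution
with non-admissible data converges. Theorem \ref{T2} describes those that do,
under the stated bounds.
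\end{rem}

Section 2 contains the basic estimates, and Section 3 proves Theorem \ref{T1}.
Section 4 studies linear equations with asymptotically self-similar potentials.
Theorems \ref{T2}, \ref{T3} and \ref{T4} are proved in Section 5, and Theorem
\ref{T5} in Section 6. Several tools are adapted from earlier work: the space
$\HH$ from \cite{EK}, the Gaussian bridge estimate (see \cite{BDS}), the use of
concave functions of supersolutions from \cite{BCMR}, the semigroup factorization
from \cite{GMM}, and the comparison of modes from \cite{MZ}.

\section{Preliminaries}

We write $f\asymp g$ if $C^{-1}g\le f\le Cg$. Fix $\vartheta$ with
$\max(0,-\gamma)<\vartheta<\min(2,d)$ and put $Q_0(x)=1+|x|^{-\vartheta}$. Then
\begin{equation}\label{Q0}
\|e^{r\Delta}Q_0\|_\infty\le Cr^{-\vartheta/2}\quad(0<r\le3),\qquad
Q(t,x)\le CQ_0(x)\jp x^{-2}\quad(\tfrac12\le t\le4).
\end{equation}

\subsection{Estimates of the Duhamel term}
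Note that $\K_b\cap\K_c\subset\K_{b'}$ for $b'$ between $b$ and $c$. Also
$e^{t\Delta}|x|^{-b}\asymp(t+|x|^2)^{-b/2}\in\K_b$ for $\beta\le b<d$.

\begin{lem}\label{Lnl}
If $b<b_*$, then
$\|\D(|x|^\gamma|f|^{\alpha-1}|g|)\|_{\K_b}
\le C\|f\|_{\K_\beta}^{\alpha-1}\|g\|_{\K_b}$.
\end{lem}

\begin{proof}
We use the following estimate from \cite{CITT24}; see \cite[Lemma 2.6]{CITT}. If
$1<p_1\le p_2\le\infty$, $k_2\le k_1$, and $s_j=k_j+d/p_j$ satisfy
$0\le s_2<s_1<d$, then
\[
\|e^{t\Delta}f\|_{L^{p_2,\infty}_{k_2}}
\le Ct^{-(s_1-s_2)/2}\|f\|_{L^{p_1,\infty}_{k_1}} .
\]
Take $(k_1,p_1)=(\alpha k-\gamma,p/\alpha)$ and $(k_2,p_2)=(k,p)$. By H\"older's
inequality, the $L^{p,\infty}_k$ norm of the Duhamel term at time $t$ is at most
\[
C\|f\|_{\K_\beta}^{\alpha-1}\|g\|_{\K_b}
\int_0^t(t-\tau)^{-(b_*-s)/2}\tau^{(b_*-b)/2-1}\,d\tau .
\]
Since $b_*-s<2$ and $b<b_*$, the integral equals $Ct^{-(b-s)/2}$.
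\end{proof}

Given $\sigma$ and $\eta$, put
$\Theta=e^\Delta(\eta|x|^{-\sigma}1_{\{|x|>1\}})\in X_\sigma$.

\begin{lem}\label{Ltail}
{\rm(i)} $\D(Q\Gamma)\le C\Gamma$; that is, $\N\Gamma\le C\Gamma$.

{\rm(ii)} Let $w=e^{t\Delta}w_0+\D(Ww)$, where $|w|\le C\Gamma$, $|W|\le CQ$, and
$w_0$ has tail $\eta|x|^{-\sigma}$ with $\sigma>\beta$. Then
$w(1)-\Theta\in X_{\sigma+\ep}$.
\end{lem}

\begin{proof}
By scaling it suffices to prove (i) at $t=1$. The function $Q\Gamma$ is integrable
on $(0,1)\times\{|x|<1\}$, because $\beta<d$ and $\gamma>-d$. It is
$O(|x|^{-\beta-2})$ for $|x|\ge1$, and $O(Q_0)$ for times in $[\frac12,1]$. So
$\D(Q\Gamma)(1)$ is bounded, by \eqref{Q0}.

For $|x|\ge2$ and $t\le1$, split the convolution integrals at $|z|=|x|/2$. The
inner region contributes $O(e^{-c|x|^2})$ and the outer one $O(|x|^{-\beta-2})$.
This proves (i).

The same splitting shows that a bound $|w|\le C|x|^{-b}$ for $t\le1$, $|x|\ge1$
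implies $|\D(Ww)|\le C|x|^{-b-2}$ for $t\le1$, $|x|\ge2$. Hence $b$ may be
replaced by $\min(\sigma,b+2)$. Starting from $b=\beta$, we reach $b=\sigma$ in
finitely many steps. Then $\D(Ww)(1)\in X_{\sigma+2}$, while
$e^\Delta w_0-\Theta\in X_{\sigma+\ep}$.
\end{proof}

\begin{lem}[Kato's inequality]\label{LK}
Let $z=e^{t\Delta}z_0+\D f$ be scalar or $\R^2$-valued, with
$e^{t\Delta}|z_0|+\D|f|<\infty$ a.e. Let $G\in C^2$ be convex with bounded
gradient. Then
\[
G(z)\le e^{t\Delta}G(z_0)+\D(\nabla G(z)\cdot f)\quad\text{a.e.}
\]
If $z_0$ and $f$ have nonnegative components, $G$ need only be defined on the
closed positive quadrant.
\end{lem}

\begin{proof}
For smooth compactly supported $z_0$ and $f$ we have
$(\partial_t-\Delta)G(z)\le\nabla G(z)\cdot f$, and the maximum principle applies.
In general, truncation and mollification give such approximations $z_0^j,f^j$,
with the same signs, for which $e^{t\Delta}|z_0^j-z_0|+\D|f^j-f|\to0$ a.e. The
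inequality passes to the limit by dominated convergence.
\end{proof}

Taking $G(z)=(|z|^2+\ep^2)^{1/2}$ and letting $\ep\to0$, we obtain
\begin{equation}\label{kato}
z=\D(f_1+f_2),\quad f_1\cdot z\le0\qquad\Longrightarrow\qquad|z|\le\D|f_2|.
\end{equation}

\subsection{Linear estimate}
Let $W$ be a scalar or matrix potential with $|W|\le CQ$. For $1\le t\le4$ put
$T_W(t)f=\hat w(t)$, where $w$ is the mild solution of
$\partial_tw-\Delta w=Ww$ with $w(1)=f$. Write $P(t)=T_0(t)$ and $P=P(4)$, so that
$Pf(y)=(e^{3\Delta}f)(2y)$.

\begin{lem}\label{Lker}
The following hold uniformly for $1<t\le4$. In {\rm(i)} and {\rm(ii)} the
inequalities are between integral kernels.
\begin{itemize}
\item[(i)] $|T_W(t)|\le CP(t)$ and
$|T_W(t)-T_{W'}(t)|\le C\|(W-W')/Q_0\|_{L^\infty([1,4]\times\R^d)}P(t)$.
\item[(ii)] In the scalar case, $T_W(t)\ge cP(t)$ with $c>0$.
\item[(iii)] $\|T_W(t)-P(t)\|_{X_b\to X_{b+2}}\le C_b$ for every $b\ge0$.
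\end{itemize}
\end{lem}

\begin{proof}
Let $G_t$ be the heat kernel. For $t_0<\tau<t$,
\[
G_{t-\tau}(x-z)G_{\tau-t_0}(z-y)=G_{t-t_0}(x-y)G_r(z-z_*),\qquad
r=\frac{(t-\tau)(\tau-t_0)}{t-t_0},
\]
where $z_*$ is a convex combination of $x$ and $y$. By \eqref{Q0},
\[
\int_{t_0}^t\!\int G_{t-\tau}(x-z)Q_0(z)G_{\tau-t_0}(z-y)\,dz\,d\tau
\le C(t-t_0)^{1-\vartheta/2}G_{t-t_0}(x-y).
\]
On short time intervals, the Duhamel series for the kernel therefore converges and
differs from $G$ by at most $G/2$. Composing finitely many intervals gives (ii)
and the first part of (i). The second part follows from Duhamel's formula and the
last display.

For (iii), part (i) and \eqref{Q0} give
$|Ww|\le C\|f\|_{X_b}Q_0\jp x^{-b-2}$. It remains to integrate the bound
$e^{r\Delta}(Q_0\jp\cdot^{-b-2})\le Cr^{-\vartheta/2}\jp x^{-b-2}$ in $r$.
\end{proof}

By scaling, a solution $w$ on $(0,\infty)$ satisfies
\begin{equation}\label{smooth}
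|\hat w(tt')|\le CP(t')|\hat w(t)|\qquad(t>0,\ 1\le t'\le4).
\end{equation}

Conjugation by $\rho^{1/2}$ turns $\mathcal L_V$ into
$2(-\Delta+|y|^2/16+d/4-V)$. Since $Q_0\in L^r+L^\infty$ for some
$r>\max(1,d/2)$, the potential $V$ is infinitesimally form bounded. Hence
$\mathcal L_V$ is self-adjoint and bounded below, with compact resolvent.

The operator $S(t):=T_{W_V}(t)$ agrees with $t^{-\mathcal L_V/2}$ on $\HH$. For
bounded $V$, both are given by the same Duhamel series. In general we truncate
$V$; the truncations converge in the norm $\|\cdot/Q_0\|_\infty$, so both sides
converge. We extend $S(t)$ to $t\ge1$ by $S(tt')=S(t)S(t')$ and put $T=S(4)$. In
the scalar case $T$ has a positive kernel, so $\mu_1$ is simple and $\psi_1>0$.

By the Cauchy--Schwarz inequality, $|Pf(y)|\le Ce^{-c|y|^2}\|f\|_\HH$. Thus
$T:\HH\to X_b$ is bounded, and $E_\mu\subset X_b$, for every $b$. Moreover
$\jp y^b(P\jp\cdot^{-b})(y)\to2^{-b}$ as $|y|\to\infty$. With Lemma
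\ref{Lker}(iii), this gives, for $\chi_R=1_{\{|y|\le R\}}$,
\begin{equation}\label{outer}
\limsup_{R\to\infty}\|(1-\chi_R)T\|_{X_b\to X_b}\le2^{-b}.
\end{equation}

\section{Global existence and self-similar solutions}

If $H$ is solvable, the iterates $\bar u_0=0$, $\bar u_{n+1}=H+\N\bar u_n$
increase to the minimal solution $\bar u[H]$ of $\bar u=H+\N\bar u$.

\begin{lem}\label{Lsub}
Let $H$ be subthreshold, with $H(t)\not\equiv0$ for every $t>0$. Then
$\bar u[H]\le H+M\N H$ for some constant $M$.
\end{lem}

\begin{proof}
Dividing a supersolution for $\kappa H$ by $\kappa$, we find an a.e.\ finite $v$
with $v\ge H+\lambda\N v$, where $\lambda=\kappa^{\alpha-1}>1$. The functions
$N_1=\lambda\N v$ and $N_2=\N H$ are positive and a.e.\ finite. Consider the
concave function
\[
G(s_1,s_2)=\bigl(s_1^{1-\alpha}+(Ms_2)^{1-\alpha}\bigr)^{1/(1-\alpha)}\le Ms_2,
\qquad s_1,s_2>0 .
\]
Put $w=G(N_1,N_2)$ and $r=w/N_1\in(0,1)$. At the point $(N_1,N_2)$,
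\[
\partial_1G=r^\alpha,\qquad \partial_2G=M(1-r^{\alpha-1})^{\alpha/(\alpha-1)} .
\]
Apply Lemma \ref{LK} to $-G(\cdot+\ep,\cdot+\ep)$ and let $\ep\to0$. Since
$rv\ge rH+w$, we get
\[
w\ge\D\Bigl(|x|^\gamma\bigl[\lambda(rH+w)^\alpha
+M(1-r^{\alpha-1})^{\alpha/(\alpha-1)}H^\alpha\bigr]\Bigr).
\]
Where $\lambda r^\alpha\ge1$, the first term in the bracket is at least
$(H+w)^\alpha$. Elsewhere the bracket is at least
$\lambda w^\alpha+c_\lambda MH^\alpha$ with $c_\lambda>0$. Because $\lambda>1$,
this also dominates $(H+w)^\alpha$ when $M$ is large. Thus $w\ge\N(H+w)$, and so
$\bar u[H]\le H+w\le H+M\N H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $\varphi\ne0$, so that $h(t)\not\equiv0$ for all $t$. In (i) we
may decrease $b$ so that $\beta<b<b_*$. Put $h_S=e^{t\Delta}\Phi$.

\emph{Step 1: existence and {\rm(i)} for $a=-1$.} Suppose that
$z=-\D(mF(h+z))$ and $z'=-\D(m'F(h'+z'))$, with weights $m,m'\ge0$. Since
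$(F(\xi)-F(\xi'))\cdot(\xi-\xi')\ge0$, inequality \eqref{kato} gives
\begin{equation}\label{comp}
|z-z'|\le\D\,|mF(h+z')-m'F(h'+z')|.
\end{equation}
Let $m_n$ equal $|x|^\gamma$ on $\{1/n<t<n,\ 1/n<|x|<n\}$ and vanish elsewhere.
The equation $z_n=-\D(m_nF(h+z_n))$ is locally solvable in $L^\infty$. By
\eqref{comp} with $m'=0$, we have $|z_n|\le\D(m_n|h|^\alpha)\le\N|h|$. The middle
term is bounded, so $z_n$ is global. For $n\ge j$,
\[
|z_n-z_j|\le\D\bigl((|x|^\gamma-m_j)(|h|+\N|h|)^\alpha\bigr).
\]
By Lemma \ref{Lnl} and dominated convergence, the right side tends to $0$ a.e.\ as
$j\to\infty$. So $u=h+\lim z_n$ is a solution, and $|u-h|\le\N|h|$.

With $m=m'=|x|^\gamma$, \eqref{comp} gives uniqueness in $\K_\beta$. In particular
$u_S$ is self-similar. Together with Lemma \ref{Lnl}, \eqref{comp} also gives
$\|u-u_S\|_{\K_b}\le C\|h-h_S\|_{\K_b}$.

\emph{Step 2: existence for $a=1$.} Let $H=|h|$, and choose $\kappa>1$ so that
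$\kappa H$ is still subthreshold. By Lemmas \ref{Lsub} and \ref{Lnl},
$v=\bar u[\kappa H]$ belongs to $\K_\beta$. Let $\bar u_n$ and $v_n$ be the
iterates for $H$ and $\kappa H$, and let $u_0=0$, $u_{n+1}=h+\N u_n$. Put
$\theta=\kappa^{1-\alpha}<1$. By induction, $v_n\ge\kappa\bar u_n$,
$|u_n|\le\bar u_n$, and
\[
|u_{n+1}-u_n|\le\bar u_{n+1}-\bar u_n\le\theta^n(v_{n+1}-v_n)\le\theta^nv .
\]
The first inequality uses
$|F(\xi+\zeta)-F(\xi)|\le(|\xi|+|\zeta|)^\alpha-|\xi|^\alpha$. The second uses
\[
y^\alpha-x^\alpha=\alpha(y-x)\int_0^1\bigl((1-\tau)x+\tau y\bigr)^{\alpha-1}d\tau ,
\]
where the integral for $(v_{n-1},v_n)$ is at least $\kappa^{\alpha-1}$ times the
integral for $(\bar u_{n-1},\bar u_n)$. Hence $u_n$ converges to a solution $u$,
and
\begin{equation}\label{geo}
\|u-u_n\|_{\K_\beta}\le C\theta^n,\qquad|u|\le\bar u[H],\qquad
|u-h|\le\N\bar u[H]\le M\N|h| .
\end{equation}

\emph{Step 3: {\rm(i)} for $a=1$.} We have
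$\|h_\lambda-h_S\|_{\K_b}=C\lambda^{\beta-b}$, so $h_{2^j}\to h_S$ a.e. By Fatou's
lemma, the function $v_\infty=\liminf_jv_{2^j}$, formed with the dilations of $v$,
lies in $\K_\beta$ and satisfies $v_\infty\ge\kappa|h_S|+\N v_\infty$. Thus $\Phi$
is admissible. Its Picard iterates $u_{S,n}$ are self-similar, and so is their
limit $u_S$.

Both sequences of iterates are bounded in $\K_\beta$. Lemma \ref{Lnl} therefore
gives $\|u_n-u_{S,n}\|_{\K_b}\le L^n$ for some $L>1$. With \eqref{geo}, we obtain
for some $\theta<1$ and all $n$
\[
t^{(\beta-s)/2}\|u(t)-u_S(t)\|_{L^{p,\infty}_k}\le L^nt^{-(b-\beta)/2}+C\theta^n .
\]
For $t\ge1$ take $n=\lfloor c\log t\rfloor$ with $c>0$ small. For $t\le1$ use
$u-u_S\in\K_\beta$. This gives $u-u_S\in\K_{b'}$ with $b'>\beta$.

For either sign of $a$, Lemma \ref{Ltail}(i) shows that $|h|\le C\Gamma$ implies
$|u|\le C\Gamma$. In particular $|u_S|\le C\Gamma$.

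\emph{Step 4: {\rm(ii)}.} For small $\delta>0$ we have
$f=t^\delta h\in\K_\beta$ and $g=t^{-(\alpha-1)\delta}h\in\K_{b'}$, where
$b'=\sigma+2(\alpha-1)\delta<\min(b,b_*)$. By Lemma \ref{Lnl},
$\N|h|\in\K_{b'}$, and hence $u-h\in\K_{b'}$. Finally,
$h-e^{t\Delta}(\omega|x|^{-\sigma})\in\K_\sigma\cap\K_b\subset\K_{b'}$.
\end{proof}

\begin{lem}\label{Lstab}
If $\Phi$ is admissible, its principal profile satisfies $\mu_1(V_U)>\beta$.
\end{lem}

\begin{proof}
The matrix $F'(U)$ is symmetric and nonnegative, with norm
$\alpha|U|^{\alpha-1}$. So $\mu_1\ge d$ if $a=-1$.

Let $a=1$ and $H=|e^{t\Delta}\Phi|$. The solvable functions form a convex set,
which contains $c\Gamma$ for small $c$ by Lemma \ref{Ltail}(i). Hence
$H+\ep\Gamma$ is subthreshold for small $\ep$. Put
$z=\bar u[H+\ep\Gamma]-\bar u[H]\ge0$ and $W=W_{V_U}$. Convexity, the bound
$|u_S|\le\bar u[H]$ and Lemma \ref{Lsub} give
\[
\ep\Gamma+\D(|W|z)\le z\le C\Gamma .
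\]
Therefore $\D(|W|z)\le\theta z$ for some $\theta<1$.

Suppose that $\psi\in E_\mu$ with $\mu\le\beta$, and let
$w=t^{-\mu/2}\psi(x/\sqrt t)$. Then $|w|\le Cz$ for $t\le1$. Since $\mu<d$, we
have $\|w(t)\|_{L^1}\to0$ as $t\to0$, so $w=\D(Ww)$. Iterating gives
$|w|\le C\theta^nz$ for $t\le1$ and all $n$. Thus $\psi=0$.
\end{proof}

\section{Linear asymptotics}

Fix $V$ and write $\Sigma=\Sigma(V)$. Let $\pi_\mu$ be the orthogonal projection
of $\HH$ onto $E_\mu$. We first extend the spectral expansion to functions with
polynomial decay.

\begin{lem}\label{Lexp}
Let $b>0$. For $\mu<b$ there are bounded projections $\Pi_\mu$ of $X_b$ onto
$E_\mu$ such that $\Pi_\mu T=T\Pi_\mu=2^{-\mu}\Pi_\mu$, and $\Pi_\mu=\pi_\mu$ on
$\HH\cap X_b$. For every $b'<b$ with $b'\notin\Sigma$,
\[
\Bigl\|T^n-\sum_{\mu\in\Sigma,\ \mu<b'}2^{-\mu n}\Pi_\mu\Bigr\|_{X_b\to X_b}
\le C2^{-b'n}.
\]
The projections for different values of $b$ are consistent.
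\end{lem}

\begin{proof}
Choose $b''\in(b',b)$ with $[b',b'']\cap\Sigma=\emptyset$. By \eqref{outer}, there
is $R$ such that $B=(1-\chi_R)T$ has norm at most $2^{-b''}$ on $X_b$. The
operator $\chi_RT$ is bounded from $X_b$ to $\HH\cap X_b$. Since
$T=2^{-\mathcal L_V}$ on $\HH$ and $T:\HH\to X_b$ is bounded,
\[
T^m=\sum_{\mu<b'}2^{-\mu m}\pi_\mu+O(2^{-b''m})
\quad\text{as operators from }\HH\cap X_b\text{ to }X_b .
\]
Insert this in the identity
$T^n=B^n+\sum_{j=0}^{n-1}T^{n-1-j}\chi_RTB^j$. We obtain the stated expansion,
with error $O((n+1)2^{-b''n})$ and
\[
\Pi_\mu=\sum_{j\ge0}2^{\mu(j+1)}\pi_\mu\chi_RTB^j .
\]
The coefficients of such an expansion are unique. Comparing coefficients in
$T^{n+1}=T^nT$, on $\HH\cap X_b$, and for different $b$ gives the other
assertions.
\end{proof}

For the rest of this section, $w$ solves $\partial_tw-\Delta w=Ww$ for $t\ge1$,
where $|W|\le CQ$. Put
\[
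W_n(t,x)=4^nW(4^nt,2^nx),\qquad T_n=T_{W_n}(4),\qquad
\E_n=\|(W_n-W_V)/Q_0\|_{L^\infty([1,4]\times\R^d)} .
\]
Then $\hat w(4^{n+1})=T_n\hat w(4^n)$. More generally, by Lemma \ref{Lker}(i),
\begin{equation}\label{inter}
\hat w(4^nt)=S(t)\hat w(4^n)+O\bigl(\E_n\|\hat w(4^n)\|_{X_\sigma}\bigr)
\quad\text{in }X_\sigma,\qquad1\le t\le4 .
\end{equation}

\begin{prop}\label{Plin}
Let $\sigma>0$, $0<\ep\le1$ and $w(1)-\Theta\in X_{\sigma+\ep}$. Suppose that
$\E_n$ decays exponentially. Then {\rm(A)} or {\rm(B)} holds for
$(V,\sigma,\eta)$. In {\rm(B)}, the function $\psi$ and the class of $Z$ modulo
$E_\sigma$ depend only on $(V,\sigma,\eta)$. In the scalar case, moreover:
\begin{itemize}
\item[(i)] If $\sigma>\mu_1$ and $0\le w(1)\not\equiv0$, then {\rm(A)} holds with
$\mu=\mu_1$ and $\psi=c\psi_1$, $c>0$.
\item[(ii)] If $\sigma=\mu_1$ and $0\le\eta\not\equiv0$, then {\rm(B)} holds with
$\psi=c\psi_1$, $c>0$.
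\end{itemize}
\end{prop}

\begin{proof}
Put $X=X_{\sigma+\ep}$, $A(t)=t^{\sigma/2}S(t)$, $A=A(4)$ and $A_n=2^\sigma T_n$.

\emph{Step 1: the profile.} By scaling,
\[
t^{\sigma/2}P(t)\Theta-\Theta
=e^\Delta\bigl(\eta|x|^{-\sigma}1_{\{t^{-1/2}<|x|\le1\}}\bigr),
\]
which has Gaussian decay. By Lemma \ref{Lker}(iii), $A(t)\Theta-\Theta$ is
therefore bounded in $X$ for $1\le t\le4$. Let $g=A\Theta-\Theta$. By Lemma
\ref{Lexp}, the operator $I-A$ on $X$ has kernel $E_\sigma$ and is invertible on
$\ker\Pi_\sigma$. Define
\[
Z=\Theta+(I-A)^{-1}(I-\Pi_\sigma)g,\qquad \psi=\frac{\Pi_\sigma g}{\log4}.
\]
Then $AZ-Z=\psi\log4$. The function $Y(t)=A(t)Z-Z\in X$ satisfies
$(A-I)Y(t)=(A(t)-I)\psi\log4=0$, so $Y(t)\in E_\sigma$. It follows that
$Y(tt')=Y(t)+Y(t')$. Since $Y$ is bounded on $[1,4]$, we get $Y(t)=\psi\log t$.

Thus $z=t^{-\sigma/2}(\psi\log t+Z)(x/\sqrt t)$ solves \eqref{lin}. It tends to
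$\eta|x|^{-\sigma}$ in $L^1_{\rm loc}(\R^d\setminus\{0\})$ as $t\to0$, because
$t^{-\sigma/2}\Theta(x/\sqrt t)$ does and $Z-\Theta,\psi\in X$.

\emph{Step 2: the remainder.} Taking the geometric mean of the bounds in Lemma
\ref{Lker}(i) and (iii), we get
$\|A_n-A\|_{X_\sigma\to X_{\sigma+1}}\le C\E_n^{1/2}$. Put
$r_n=2^{\sigma n}\hat w(4^n)-Z-n\psi\log4$. Then $r_0\in X$, and
\[
f_n:=r_{n+1}-Ar_n=(A_n-A)(r_n+Z+n\psi\log4)
\]
satisfies $\|f_n\|_X\le C\E_n^{1/2}(\|r_n\|_X+n+1)$. Hence $r_n\in X$, and
$\Lambda=\max\{1,\limsup\|r_n\|_X^{1/n}\}$ is finite. Since $\E_n$ decays
exponentially, there is $b<\sigma+\ep$ with $b\notin\Sigma$ such that
\[
2^{\sigma-b}<\Lambda,\qquad\|f_n\|_X\le C2^{(\sigma-b)n}.
\]
Apply Lemma \ref{Lexp} to $r_n=A^nr_0+\sum_{j<n}A^{n-1-j}f_j$. This gives
\[
r_n=\sum_{\mu\in\Sigma,\ \mu<b}2^{(\sigma-\mu)n}\phi_\mu+O(n2^{(\sigma-b)n}),
\qquad
\phi_\mu=\Pi_\mu\Bigl(r_0+\sum_{j\ge0}2^{(\mu-\sigma)(j+1)}f_j\Bigr).
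\]
If $\phi_\mu\ne0$ for some $\mu<\min(\sigma,b)$, the least such $\mu$ gives (A)
along $t=4^n$. Otherwise $\Lambda\le\max(1,2^{\sigma-b})$, which forces
$\Lambda=1$ and $b>\sigma$. Then $r_n$ converges exponentially to an element of
$E_\sigma$. Adding this element to $Z$, we obtain (B) along $t=4^n$. In both
cases \eqref{inter} extends the expansion to all $t$.

\emph{Step 3: positivity.} In the scalar case, Lemma \ref{Lker} gives
$T_n\ge\max(c,1-C\E_n)T$. Since $\sum\E_n<\infty$, under the hypothesis of (i) we
have
\[
2^{\mu_1n}\hat w(4^n)\ge c'\,2^{\mu_1n}T^n(\chi_Rw(1))
\longrightarrow c'\,\pi_{\mu_1}(\chi_Rw(1)).
\]
The limit is positive for large $R$. This is compatible only with the conclusion
of (i).

In (ii), alternative (A) is impossible. To compute $\psi$ we may take $W=W_V$ and
$w(1)=\Theta\ge0$. Then $w\ge0$, so $\psi=c\psi_1$ with $c\ge0$. Suppose that
$c=0$. Then (B) provides $Z\ge0$ with $AZ=Z$. Let $c_*$ be the largest number with
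$Z\ge c_*\psi_1$, and put $Z'=Z-c_*\psi_1\ge0$. We have $Z'\ne0$, because
$\eta\not\equiv0$. For large $R$,
\[
Z'=A^nZ'\ge A^n(\chi_RZ')\longrightarrow c''\psi_1,\qquad c''>0 .
\]
This contradicts the choice of $c_*$.
\end{proof}

The next lemma needs no rate for $\E_n$.

\begin{lem}\label{Lslow}
Let $\sigma>\beta$, $w(1)\in X_\sigma$ and $\E_n\to0$. Suppose that
$v_n=2^{\beta n}\hat w(4^n)$ tends to $0$ in $L^\infty$. Then $v_n\to0$ in
$X_\sigma$. Moreover, either $\|v_n\|_{X_\sigma}$ decays exponentially, or
\begin{equation}\label{slow}
\beta\in\Sigma,\qquad
\|v_n-\Pi_\beta v_n\|_{X_\sigma}=o(\|\Pi_\beta v_n\|_{X_\sigma}),\qquad
\|v_n\|_{X_\sigma}^{1/n}\to1 .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $v_n\ne0$ for all $n$. With $A=2^\beta T$, we have
$v_{n+1}=Av_n+o(\|v_n\|_{X_\sigma})$. By \eqref{outer}, there is $\theta<1$ such
that $\|v_{n+1}\|_{X_\sigma}\le\theta\|v_n\|_{X_\sigma}+C\|v_n\|_\infty$ for large
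$n$. So $v_n\to0$ in $X_\sigma$.

By Lemma \ref{Lexp}, $X_\sigma$ splits into $\bigoplus_{\mu<\beta}E_\mu$,
$E_\beta$, and an invariant complement on which $A^n$ decays exponentially. Let
$x_n,y_n,z_n$ be the norms of the three components of $v_n$. In suitable
equivalent norms, there are $\theta<1$ and $\ep_n\to0$ such that, with
$N_n=x_n+y_n+z_n$,
\[
x_{n+1}\ge\theta^{-1}x_n-\ep_nN_n,\qquad|y_{n+1}-y_n|\le\ep_nN_n,\qquad
z_{n+1}\le\theta z_n+\ep_nN_n .
\]
Fix $c>0$. If $x_n\ge c(y_n+z_n)$ for one sufficiently large $n$, this inequality
persists and $x_n$ grows exponentially, which is impossible. Thus
$x_n=o(y_n+z_n)$.

If $y_n\le z_n$ for all large $n$, then $N_n$ decays exponentially. Otherwise
$z_n<y_n$ for arbitrarily large $n$. Whenever $n$ is large and $z_n\le y_n$,
\[
\frac{z_{n+1}}{y_{n+1}}\le\frac{\theta z_n/y_n+3\ep_n}{1-3\ep_n}<1 .
\]
Hence $z_n/y_n\to0$ and $y_{n+1}/y_n\to1$, which gives \eqref{slow}.
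\end{proof}

\section{Asymptotic behaviors: rates and complex-valued data}

\begin{proof}[Proof of Theorem \ref{T2}]
The difference $w=u-u_S$ satisfies $w=e^{t\Delta}(\varphi-\Phi)+\D(Ww)$, where
\[
W=a|x|^\gamma\int_0^1F'(u_S+\tau w)\,d\tau,\qquad|W|\le CQ .
\]
By Lemma \ref{Ltail}(ii), $w(1)-\Theta\in X_{\sigma+\ep}$. Let
$\theta=\min(1,\alpha-1,2/\beta)$. Then
\[
|F'(\xi+\zeta)-F'(\xi)|\le C(|\xi|+|\zeta|)^{\alpha-1-\theta}|\zeta|^\theta,
\]
and $|x|^\gamma\Gamma^{\alpha-1-\theta}\le CQ_0$ for $1\le t\le4$. Hence, with
$V=V_U$,
\begin{equation}\label{En}
\E_n\le C\sup_{4^n\le t\le4^{n+1}}
\bigl(t^{\beta/2}\|u(t)-u_S(t)\|_\infty\bigr)^\theta\longrightarrow0 .
\end{equation}
Apply Lemma \ref{Lslow}. If \eqref{slow} holds, then
$\|v_n\|_\infty\asymp\|v_n\|_{X_\sigma}$ for large $n$, because $E_\beta$ is
finite-dimensional. With \eqref{smooth} this gives (C).

Otherwise $\E_n$ decays exponentially, by \eqref{smooth} and \eqref{En}.
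Proposition \ref{Plin} then gives (A) or (B). In (A) we have $\mu>\beta$, since
$t^{\beta/2}\|w(t)\|_\infty\to0$. The three alternatives have different rates, so
they exclude one another.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $\beta<b<\min(\sigma,d)$ we have $|\varphi-\Phi|\le C|x|^{-b}$. So Theorem
\ref{T1}(i) applies, and $|u|+|u_S|\le C\Gamma$. The functions
$t^{\beta/2}\hat w(t)$ are bounded in $X_\beta$. They tend to $0$ in
$L^{p,\infty}_k$, and hence in $L^1_{\rm loc}$. By \eqref{smooth} they tend to $0$
uniformly. Thus Theorem \ref{T2} applies, and Lemma \ref{Lstab} excludes (C).

Estimate \eqref{rate} follows. If $\sigma<\mu_1$ and $\eta\not\equiv0$, then (B)
holds with $\psi=0$ and $Z\ne0$, which gives the lower bound.

For real data, $u$ and $u_S$ are real. The same argument then applies in the
scalar case, with $V=a\alpha|y|^\gamma|U|^{\alpha-1}$. The remaining lower bounds
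follow from Proposition \ref{Plin}(i), (ii) once we know the following: if
$w_0=\varphi-\Phi\ge0$ and $w_0\not\equiv0$, then $0\le w(1)\not\equiv0$. (For
$\varphi\le\Phi$, change all signs.)

If $a=1$, induction on the Picard iterates gives $w\ge e^{t\Delta}w_0>0$. If
$a=-1$, then $W\le0$. Apply Lemma \ref{LK} with a convex $G$ that vanishes on
$[0,\infty)$ and is positive on $(-\infty,0)$. This gives $G(w)\le0$, that is,
$w\ge0$. If $w(1)$ vanished, Lemma \ref{Lker}(ii) would give $w(t)=0$ for all
$t\le1$. Then $e^\Delta w_0=0$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The difference $\varphi-\Phi$ has tail $0\cdot|x|^{-\sigma'}$ for some
$\sigma'>\beta$. So Theorem \ref{T3} gives
$\|u(t)-u_S(t)\|_\infty=O(t^{-\beta/2-\delta})$.

The profile $U$ is real and nonzero, and $V_U=\operatorname{diag}(\alpha V,V)$.
Hence $\nu\ge\mu_1(V_U)>\beta$. For $a=1$, using $e^{-|y|^2/4}$ in the Rayleigh
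quotient gives $\nu<d$. For $a=-1$ we have
$\nu\ge d+2\int|V|\psi_1^2\rho\,dy>d$.

The imaginary part solves the scalar equation
\[
u_2=e^{t\Delta}\varphi_2+\D(Wu_2),\qquad W=a|x|^\gamma|u|^{\alpha-1}.
\]
Estimate \eqref{En} holds for this $W$ and $V$ as well, so $\E_n$ decays
exponentially. Lemma \ref{Ltail}(ii) and Proposition \ref{Plin} now give (A) or
(B), and hence the expansions in (i)--(iii).

The sign of $c$ in (ii) is given by Proposition \ref{Plin}(ii). If
$0\le\varphi_2\not\equiv0$, the last paragraph of the preceding proof applies to
$u_2$ and gives $0\le u_2(1)\not\equiv0$. Proposition \ref{Plin}(i) then gives
$c>0$ in (iii).
\end{proof}

\section{Asymptotic behaviors: the threshold}

\begin{proof}[Proof of Theorem \ref{T5}]
\emph{Step 1: convergence.} The rescaled data $\lambda^\beta\varphi(\lambda x)$
lie below $\Phi$ and converge to it a.e. Let $\lambda_j\to\infty$. By Fatou's
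lemma, $\liminf u_{\lambda_j}\le C\Gamma$ is a supersolution with datum $\Phi$. So
the minimal solution $u_S$ exists, and $u_S\le\liminf u_{\lambda_j}\le C\Gamma$.
It is self-similar, because its iterates are. Comparing iterates also gives
$u_\lambda\le u_S$. Therefore $t^{\beta/2}\hat u(t)\to U$ pointwise. By
\eqref{smooth}, applied to $w=u_S-u$, the convergence is uniform.

\emph{Step 2: $\mu_1(V)=\beta$.} For $0<\kappa<1$ the datum $\kappa\Phi$ is
admissible, and its principal solution is the minimal one. As $\kappa\uparrow1$
the profiles increase to $U$, by monotone convergence and minimality. Lemma
\ref{Lstab} and the Rayleigh quotient give $\mu_1(V)\ge\beta$.

Suppose that $\mu_1(V)>\beta$. Then $V'=V+\ep Q(1,\cdot)$ satisfies
$\mu_1(V')>\beta$ for small $\ep>0$. Apply Proposition \ref{Plin} to
$(V',\beta,1)$, with $W=W_{V'}$ and initial value $\Theta$. We obtain a solution
$z$ of \eqref{lin} with $0\le z\le C\Gamma$ and initial value $|x|^{-\beta}$. By
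dominated convergence,
\[
z=e^{t\Delta}|x|^{-\beta}+\D\bigl((W_V+\ep Q)z\bigr).
\]
Since $u_S/\Gamma$ and $z/\Gamma$ are bounded, for small $\tau>0$ we have
\[
|x|^\gamma\bigl((u_S+\tau z)^\alpha-u_S^\alpha\bigr)\le(W_V+\ep Q)\tau z .
\]
So $u_S+\tau z$ is a supersolution with datum $\Phi+\tau|x|^{-\beta}$. This makes
$\Phi$ admissible, a contradiction.

\emph{Step 3: slow decay.} The function $w=u_S-u\ge e^{t\Delta}(\Phi-\varphi)>0$
solves a scalar equation whose potential satisfies \eqref{En}. Choose
$\sigma'\in(\beta,\sigma)$ with $\sigma-\sigma'\le1$. Then $\Phi-\varphi$ has tail
$0\cdot|x|^{-\sigma'}$, and Lemma \ref{Ltail}(ii) gives $w(1)\in X_\sigma$.

Put $v(t)=t^{\beta/2}\hat w(t)$. If $v(4^n)$ decayed exponentially, so would
$\E_n$. Proposition \ref{Plin}(i), with exponent $\sigma'$, would then give
$v(t)\to c\psi_1$ with $c>0$, contrary to Step 1. So \eqref{slow} holds, and (C)
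follows as before. Define $c(t)$ by $\Pi_\beta v(t)=c(t)\psi_1$. By \eqref{slow}
and \eqref{inter},
\begin{equation}\label{dir}
v(t)=c(t)(\psi_1+o(1))\quad\text{in }X_\sigma,\qquad c(t)\to0 .
\end{equation}

\emph{Step 4: the exact rate.} For $f\in X_\sigma$ we have $\chi_Rf\to f$ in
$X_{\sigma'}$, where $\Pi_\beta$ is bounded. Moreover
$\Pi_\beta\chi_Rf=\pi_\beta\chi_Rf$. Taking $f=\jp y^{-\sigma}$, monotone
convergence gives $\jp y^{-\sigma}\psi_1\rho\in L^1$. It follows that
$c(t)=\int v(t)\psi_1\rho\,dy>0$.

Duhamel's formula with respect to $A(t)=t^{\beta/2}S(t)$ reads
\[
v(t)=A(t)v(1)-\int_1^tA(t/\tau)J(\tau)\frac{d\tau}\tau,\qquad
J=|y|^\gamma\bigl[(U-v)^\alpha-U^\alpha+\alpha U^{\alpha-1}v\bigr]\ge0 .
\]
The kernel of $A(t)$ is positive and symmetric with respect to $\rho\,dy$, and
$A(t)\psi_1=\psi_1$. Integrating against $\psi_1\rho$ and using Tonelli's theorem,
we find
\[
t\,c'(t)=-\int J(t)\psi_1\rho\,dy\quad\text{for a.e.\ }t .
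\]
Now assume $\operatorname{ess\,inf}\omega>0$. Then $U\asymp\jp y^{-\beta}$,
because $U\ge e^\Delta\Phi$. Since $0\le v\le U$, \eqref{dir} gives for large $t$
\[
J\le C|y|^\gamma U^{\alpha-2}v^2\le Cc(t)^2Q(1,y)\jp y^{-\sigma}.
\]
The function $Q(1,y)\jp y^{-\sigma}\psi_1\rho$ is integrable. Also
$J/c^2\to\frac{\alpha(\alpha-1)}2|y|^\gamma U^{\alpha-2}\psi_1^2$ pointwise. By
dominated convergence, $K$ is finite and $tc'=-(K+o(1))c^2$. Therefore
$1/c(t)=(K+o(1))\log t$, and \eqref{dir} completes the proof.
\end{proof}

\end{document}
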